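\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A short proof of the sampling formula for MBGW trees]
{A short proof of the uniform sampling formula for multitype
continuous-time Bienaym\'e--Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose $k$ individuals uniformly without replacement, at a fixed time, from a
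multitype continuous-time Bienaym\'e--Galton--Watson process. Angtuncio
Hern\'andez, Harris and Pardo (2026) found the joint law of the splitting
times, coloured partitions, parental types and offspring vectors in the
genealogy of this sample, by analysing a process with $k$ spines under a change
of measure. We give a direct proof under the original law of the tree. It
consists of one identity for death times, a count of $k$-tuples according to
their most recent common ancestor, and the beta integral. The only assumption
on the process is that it does not explode.
\end{abstract}

\maketitle

\section{Introduction}

A multitype Bienaym\'e--Galton--Watson (MBGW) process describes a population
whose members reproduce independently, in a way that depends on their type; see
Athreya and Ney \cite[Chapter V]{AN}. This note concerns the family tree
spanned by a uniform sample from such a population in continuous time. Its law
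was determined by Angtuncio Hern\'andez, Harris and Pardo \cite{AHP}, and our
purpose is to give a simpler proof of their theorem.

The set of types is $[d]:=\{1,\dots,d\}$. An individual of type $i$ has an
exponential lifetime of rate $\alpha_i>0$. When it dies, it leaves $\ell_m$
children of type $m$, for each $m\in[d]$, with probability $p_i(\bm\ell)$, where
$\bm\ell=(\ell_1,\dots,\ell_d)\in\mathbb{Z}_+^d$. Under $\p_r$ the population
is founded at time $0$ by one individual of type $r$. We write $\cN_t$ for the
set of individuals alive at time $t$, $N_t$ for their number, and
$\bo Z_t=(Z^{(1)}_t,\dots,Z^{(d)}_t)$ for their numbers by type. Every
individual counts as its own ancestor and descendant.

We assume that the process is \emph{conservative}: whatever the initial type,
almost surely only finitely many individuals are born in a bounded time
interval. In \cite{AHP} the process is also taken to be non-simple and
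irreducible, but we shall not use these conditions. As in \cite{AHP}, no moments
are assumed.

For a single type, the coalescence time of two sampled individuals was studied
by Lambert \cite{Lam}, and larger samples by Le \cite{Le} and by Grosjean and
Huillet \cite{GH}. The whole genealogy of the sample is described by Harris,
Johnston and Roberts \cite{HJR}, Johnston \cite{Joh}, and Harris, Johnston and
Pardo \cite{HJP}. The theorem of \cite{AHP} is the multitype version of their
fixed-time results.

\subsection{Main result}

Put $n^{\fl j}:=n(n-1)\cdots(n-j+1)$ and, for vectors,
$\bm\ell^{\fl{\bo g}}:=\prod_m\ell_m^{\fl{g_m}}$ and
$\bo x^{\bm\ell}:=\prod_m x_m^{\ell_m}$. Let $\bo e_i$ be the $i$-th unit vector
and $\vec 1:=(1,\dots,1)$.

Fix $k\ge1$, $T\ge0$ and $r\in[d]$ with $\p_r(N_T\ge k)>0$, so that a sample can
be drawn. Let $\cN^{(k)}_T$ be the set of $k$-tuples $\bo v=(v_1,\dots,v_k)$ of
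distinct members of $\cN_T$. The theorem involves two laws of a tree with a
distinguished tuple. For a non-negative functional $\Psi$ of this pair and
$\bm\theta\in(0,\infty)^d$, they are given by
\begin{align}
\E^{(k)}_{unif,T,r}[\Psi]
&:=\E_r\bigg[\frac{1}{N_T^{\fl k}}\sum_{\bo v\in\cN_T^{(k)}}\Psi(\bo v)
\,\bigg|\,N_T\ge k\bigg],\label{defP}\\
\Q^{(k),\bm\theta}_{T,r}[\Psi]
&:=\frac{1}{\E_r\big[N_T^{\fl k}e^{-\bm\theta\cdot\bo Z_T}\big]}\,
\E_r\bigg[e^{-\bm\theta\cdot\bo Z_T}\sum_{\bo v\in\cN_T^{(k)}}\Psi(\bo v)\bigg].
\label{defQ}
\end{align}
The first is uniform sampling without replacement. The second agrees with the
measure of the same name in \cite{AHP}; see Remark \ref{remQ}.

We call the indices $1,\dots,k$ of a tuple its \emph{marks}. At each time
$t\le T$, group together the marks whose individuals have the same ancestor in
$\cN_t$. The groups are called \emph{blocks}. A block with at least two marks
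splits when the most recent common ancestor of its individuals dies. Each
resulting block $A$ follows one child of that ancestor, and the type $m_A$ of
this child is the \emph{colour} of $A$. The initial block $[k]$ has colour $r$.
Let $\tau_1<\dots<\tau_M$ be the splitting times. For the $h$-th splitting
event, let $C_h$ and $\bo L_{v(h)}$ be the type and the offspring vector of the
dying individual $v(h)$, and let $\mathcal P_h$ be the coloured partition formed
by the new blocks. Following \cite{AHP}, for $0<t_1<\dots<t_n<T$ we set
\[
\Delta_T(n):=\{M=n\}\cap\bigcap_{h=1}^n
\big\{\tau_h\in\dd t_h,\ \mathcal P_h=\bo P_h,\ \bo L_{v(h)}=\bm\ell_h,\
C_h=i_h\big\}.
\]
Formulas involving $\Delta_T(n)$ are identities between measures in
$(t_1,\dots,t_n)$.

The prescribed values are understood to describe a genealogy, in the following
sense. Let $t_0:=0$ and let $\bo P_0$ consist of the initial block. Each
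$\bo P_h$ with $h\ge1$ divides a block $B_h$ of an earlier partition into at
least two blocks, of which $g_{h,m}\le\ell_{h,m}$ have colour $m$. Each block $A$
with $|A|\ge2$ equals $B_h$ for exactly one $h$, and we then write $t_A:=t_h$
and $i_A:=i_h$.

Finally, for $x,y\ge0$ and $m,i\in[d]$, define
\begin{equation}\label{defFJK}
\begin{gathered}
\bo F_y:=\big(\E_j\big[e^{-\bm\theta\cdot\bo Z_y}\big]\big)_{j\in[d]}
\in(0,1]^d,\\
J_{m,i}(x,y):=\E_m\Big[Z^{(i)}_x\,\bo F_y^{\,\bo Z_x-\bo e_i}\Big],
\qquad
K_m(x):=\E_m\big[N_xe^{-\bm\theta\cdot\bo Z_x}\big].
\end{gathered}
\end{equation}

\begin{teo}[{\cite[Theorem 1]{AHP}}]\label{main}
For every conservative MBGW process, and $k$, $T$, $r$ as above,
\begin{equation}\label{mixture}
\p^{(k)}_{unif,T,r}\big(\Delta_T(n)\big)
=\int_0^\infty\frac{(e^\phi-1)^{k-1}}{(k-1)!\,\p_r(N_T\ge k)}\,
\Q^{(k),\phi\vec1}_{T,r}\big(\Delta_T(n)\big)\,
\E_r\Big[N_T^{\fl k}e^{-\phi\vec1\cdot\bo Z_T}\Big]\,\dd\phi .
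\end{equation}
Moreover, for all $\bm\theta\in(0,\infty)^d$, and in particular for
$\bm\theta=\phi\vec1$,
\begin{equation}\label{product}
\begin{split}
\Q^{(k),\bm\theta}_{T,r}\big(\Delta_T(n)\big)
&=\frac{1}{\E_r\big[N_T^{\fl k}e^{-\bm\theta\cdot\bo Z_T}\big]}
\prod_{h=1}^n\Big(\alpha_{i_h}\,p_{i_h}(\bm\ell_h)\,\bm\ell_h^{\fl{\bo g_h}}\,
\bo F_{T-t_h}^{\,\bm\ell_h-\bo g_h}\,\dd t_h\Big)\\
&\qquad\times\prod_{h=0}^n\Bigg(
\prod_{\substack{A\in\bo P_h\\|A|\ge2}}J_{m_A,i_A}(t_A-t_h,T-t_A)
\prod_{\substack{A\in\bo P_h\\|A|=1}}K_{m_A}(T-t_h)\Bigg).
\end{split}
\end{equation}
\end{teo}

\begin{remark}
Substituting \eqref{defFJK} into \eqref{product} gives the expression displayed
in \cite{AHP}. There the blocks of $\bo P_h$ of colour $m$ are called
$A_{h,m,q}$, and $|A|$, $t_A$, $i_A$ are written $k_{v(h,m,q)}$,
$t_{v(h,m,q)}$, $c(v(h,m,q))$. The factor
$p_{i_h}(\bm\ell_h)\bm\ell_h^{\fl{\bo g_h}}$ is taken once for each $h$, as in
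\cite[Proposition 2]{AHP}. Our product over singletons starts at $h=0$ instead
of $h=1$. This changes nothing for $k\ge2$. For $k=1$, where $n=0$ and the event
is certain, it supplies the factor that makes the right-hand side of
\eqref{product} equal to $1$.
\end{remark}

\subsection{Outline of proof}

We compute the last expectation in \eqref{defQ} as it stands. A tuple is
specified by its most recent common ancestor $u$, an assignment of blocks to
children of $u$, and a smaller tuple descending from each chosen child. The
weight $e^{-\bm\theta\cdot\bo Z_T}$ splits in the same way, into one factor for
the individuals not descended from $u$ and one factor for each child. The sum
over $u$ of the first factor is evaluated in Lemma \ref{death}, which accounts
at once for all the births and type changes that precede the split. The other
factors are independent, so induction gives \eqref{product}. The beta integral
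then gives \eqref{mixture}.

The proof in \cite{AHP} also has an induction at the first split and ends with
the beta integral. Before the induction, it constructs a process with $k$
spines, changes measure, proves a branching property for the new measure,
decomposes the Radon--Nikodym derivative and the population around a short time
interval, and finds the law of the first split as that interval shrinks. None of
these steps is needed here. Since our induction is on unnormalised measures and
on genealogies whose splits are not ranked in time, there are also no
normalising constants to cancel and no splitting times to reindex. The spine
analysis of \cite{AHP} additionally yields a forward construction of the entire
tree under $\Q^{(k),\bm\theta}_{T,r}$, which is not part of Theorem \ref{main}
and is not treated here.

\subsection{Related works on genealogies of branching processes}

The ingredients of the proof have precedents. Summing over most recent common
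ancestors is a standard way to compute moments of branching processes. It
underlies the formula for forks of Bansaye, Delmas, Marsalle and Tran
\cite{BDMT}, and Lemma \ref{death} is a discounted multitype relative of their
many-to-one formula over the whole tree. Sums over $k$-tuples, and recursions
for them at a branch point, are central to the method of moments for
genealogies; see Foutel-Rodier and Schertzer \cite{FRS} and Andr\'e,
Foutel-Rodier and Schertzer \cite{AFRS}.

Exponential discounting was used to dispense with moment assumptions in
\cite{HJP} and \cite{AHP}. Integrals of the form \eqref{mixture} appear in
\cite{Lam,GH,Joh,HJP}, and Johnston and Lambert \cite{JL} explain them by
representing a uniform sample as a mixture of Bernoulli or Poisson samples.
Close in spirit to this note is the work of Igelbrink and Ischebeck \cite{II},
who give a short inductive proof of results of Cheek and Johnston \cite{CJ} on
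the lineage of one sampled individual in a single-type tree. Extensions of
Theorem \ref{main} to other sampling schemes, and critical limits, are obtained
in \cite{AHP2}.

Our contribution is the observation that the elementary moment decomposition,
carried out with the discount in place, already proves the whole of
Theorem \ref{main}.

\section{Discounted counts of tuples}

Throughout this section $\bm\theta\in(0,\infty)^d$. All integrands are
non-negative, so Tonelli's theorem justifies every exchange of sums, integrals
and expectations.

\subsection{Death times}

We use the usual construction of the tree on the set $\mathbb U$ of Ulam--Harris
labels. Attach to each $u\in\mathbb U$ a standard exponential variable $\eta_u$
and vectors $\bo L_{u,1},\dots,\bo L_{u,d}$ with laws $p_1,\dots,p_d$, all
independent. If $u$ is born at time $b_u$ with type $c(u)=i$, then it is alive
during $[b_u,\zeta_u)$, where $\zeta_u:=b_u+\eta_u/\alpha_i$. At time $\zeta_u$
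it has offspring $\bo L_u:=\bo L_{u,i}$, labelled $u1,u2,\dots$ in order of
type. We put $c(u):=0$ if $u$ is never born.

Let $\bo Y_u$ count, by type, the individuals alive at time $T$ that do not
descend from $u$. Let $\cG_u$ be the $\sigma$-algebra generated by the variables
attached to labels that do not begin with $u$. Then $c(u)$, $b_u$ and $\bo Y_u$
are $\cG_u$-measurable, while the variables attached to $u$ and to its
descendants are independent of $\cG_u$.

\begin{lemma}\label{death}
For $r,i\in[d]$ we have, as measures on $[0,T]$,
\[
\sum_{u\in\mathbb U}
\E_r\big[e^{-\bm\theta\cdot\bo Y_u};\ c(u)=i,\ \zeta_u\in\dd t\big]
=\alpha_i\,J_{r,i}(t,T-t)\,\dd t .
\]
\end{lemma}

\begin{proof}
On $\{c(u)=i\}$,
\[
\p_r(\zeta_u\in\dd t\mid\cG_u)
=\alpha_ie^{-\alpha_i(t-b_u)}\mathbf 1_{\{t\ge b_u\}}\,\dd t
=\alpha_i\,\p_r(u\in\cN_t\mid\cG_u)\,\dd t .
\]
Hence the left-hand side in the lemma has density
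\[
\alpha_i\sum_{u\in\mathbb U}
\E_r\big[e^{-\bm\theta\cdot\bo Y_u};\ c(u)=i,\ u\in\cN_t\big].
\]
If $u\in\cN_t$ has type $i$, then $\bo Y_u$ counts the descendants at time $T$
of the other members of $\cN_t$, whose numbers by type are $\bo Z_t-\bo e_i$. By
the branching property at the fixed time $t$, the conditional mean of
$e^{-\bm\theta\cdot\bo Y_u}$ given the history up to time $t$ is therefore
$\bo F_{T-t}^{\,\bo Z_t-\bo e_i}$. There are $Z^{(i)}_t$ such individuals $u$,
so the sum equals $J_{r,i}(t,T-t)$.
\end{proof}

\subsection{Joint law of the splitting times}

For the induction, we allow tuples to be indexed by any finite non-empty set $S$
of marks. The \emph{shape} $\cH$ of a tuple is the family of all its blocks $B$,
from $S$ down to the singletons, together with their colours $m_B$ and, when
$|B|\ge2$, the type $i_B$ and offspring vector $\bm\ell_B$ of the individual
whose death splits $B$. The time $\tau_B$ of that death is not part of the
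shape. Let $\cH^\circ$ be the set of blocks with $|B|\ge2$. For
$B\in\cH^\circ$, let $\bo g_B$ count by colour the blocks into which $B$ splits.

For a shape $\cH$ with $m_S=r$, define a measure on $\mathbb R^{\cH^\circ}$ by
\[
\mu_T^{\cH}(D):=\E_r\Big[e^{-\bm\theta\cdot\bo Z_T}\,
\#\big\{\bo v:\ \bo v\text{ has shape }\cH
\text{ and }(\tau_B)_{B\in\cH^\circ}\in D\big\}\Big],
\]
where $\bo v$ ranges over the $S$-indexed tuples of distinct members of $\cN_T$.
This measure is finite, because $N_T^{|S|}e^{-\bm\theta\cdot\bo Z_T}$ is
bounded. Given times $(t_B)_{B\in\cH^\circ}$, let $\sigma_B$ be the time at
which the block $B$ is created: $\sigma_S:=0$, and $\sigma_A:=t_B$ if $A$ is one
of the blocks into which $B$ splits.

\begin{propo}\label{count}
The measure $\mu_T^{\cH}$ is carried by the region where $\sigma_B<t_B<T$ for
all $B\in\cH^\circ$. On this region it has Lebesgue density
$\prod_{B\in\cH}w_B$, where
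\[
w_B:=\begin{cases}
K_{m_B}(T-\sigma_B),&|B|=1,\\[4pt]
\alpha_{i_B}\,J_{m_B,i_B}(t_B-\sigma_B,T-t_B)\;
p_{i_B}(\bm\ell_B)\,\bm\ell_B^{\fl{\bo g_B}}\,
\bo F_{T-t_B}^{\,\bm\ell_B-\bo g_B},&|B|\ge2 .
\end{cases}
\]
\end{propo}

\begin{proof}
We use induction on $|S|$, for all $T$ and $r$ simultaneously. If $|S|=1$, then
$\mathbb R^{\cH^\circ}$ is a single point and all $N_T$ tuples have shape $\cH$,
so the mass is $K_r(T)$.

Let $|S|\ge2$ and write $i,\bm\ell,\bo g$ for $i_S,\bm\ell_S,\bo g_S$. Let
$A_1,\dots,A_q$ be the blocks into which $S$ splits, and let $\cH_j$ be the
shape formed by the blocks contained in $A_j$. The tuples of shape $\cH$ are
obtained by choosing
\begin{enumerate}
\item[(a)] an individual $u$ with $c(u)=i$, $\zeta_u\le T$ and
$\bo L_u=\bm\ell$;
\item[(b)] distinct children $u_1,\dots,u_q$ of $u$ with $c(u_j)=m_{A_j}$, which
can be done in $\bm\ell^{\fl{\bo g}}$ ways;
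\item[(c)] for each $j$, an $A_j$-indexed tuple alive at time $T$ that has shape
$\cH_j$ in the subtree founded by $u_j$.
\end{enumerate}
Each tuple arises exactly once. Indeed, since $q\ge2$, the individual $u$ must
be its most recent common ancestor, and $u_j$ must be the child followed by
$A_j$. In particular $\tau_S=\zeta_u$.

Fix a label $u$ and, on $\{c(u)=i\}$, condition on $\cG_u$ and on
$\zeta_u=t\le T$. Then $\bo L_u=\bm\ell$ with probability $p_i(\bm\ell)$. Given
this as well, the children of $u$ found independent MBGW trees, which have time
$T-t$ left to grow. The weight $e^{-\bm\theta\cdot\bo Z_T}$ is the product of
the $\cG_u$-measurable factor $e^{-\bm\theta\cdot\bo Y_u}$ and the corresponding
weights of these trees. Thus, for each choice in (b), the conditional
expectation of the weighted count in (c) factorises over the children. Those not
chosen contribute $\bo F_{T-t}^{\,\bm\ell-\bo g}$ altogether, and $u_j$
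contributes $\mu^{\cH_j}_{T-t}$ with all times shifted by $t$.

Summing over $u$ with Lemma \ref{death}, we obtain for Borel sets
$D_0\subseteq[0,T]$ and $D_j\subseteq\mathbb R^{\cH_j^\circ}$ that
\[
\mu_T^{\cH}(D_0\times D_1\times\dots\times D_q)
=\int_{D_0}\alpha_iJ_{r,i}(t,T-t)\;p_i(\bm\ell)\,\bm\ell^{\fl{\bo g}}\,
\bo F_{T-t}^{\,\bm\ell-\bo g}\;
\prod_{j=1}^q\mu_{T-t}^{\cH_j}(D_j-t)\,\dd t,
\]
where $D_j-t$ is $D_j$ with $t$ subtracted from every coordinate. The factor in
front of the product is $w_S$ at $t_S=t$. The weights and the region in the
statement are unchanged when $T$ and all the $\sigma_B$ and $t_B$ are shifted by
the same amount. By the induction hypothesis, $\mu_{T-t}^{\cH_j}(D_j-t)$ is
therefore the integral of $\prod_{B\in\cH_j}w_B$, with $\sigma_{A_j}=t$, over
the part of $D_j$ where $\sigma_B<t_B<T$ for all $B\in\cH_j^\circ$. This proves
the claim on product sets, and these determine a finite measure.
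\end{proof}

\subsection{Proof of Theorem \ref{main}}

For an integer $N\ge k$, the substitution $s=e^{-\phi}$ gives
\[
\int_0^\infty(e^\phi-1)^{k-1}e^{-\phi N}\,\dd\phi
=\int_0^1(1-s)^{k-1}s^{N-k}\,\dd s=\frac{(k-1)!}{N^{\fl k}} .
\]
Insert this into \eqref{defP} with $N=N_T=\vec1\cdot\bo Z_T$. As $\cN^{(k)}_T$ is
empty when $N_T<k$, we get
\[
\E^{(k)}_{unif,T,r}[\Psi]
=\int_0^\infty\frac{(e^\phi-1)^{k-1}}{(k-1)!\,\p_r(N_T\ge k)}\,
\E_r\bigg[e^{-\phi\vec1\cdot\bo Z_T}\sum_{\bo v\in\cN_T^{(k)}}\Psi(\bo v)\bigg]
\dd\phi .
\]
By \eqref{defQ}, this proves \eqref{mixture}, in fact for every event.

There are countably many shapes, and for each of them the splitting times have a
density by Proposition \ref{count}. So they are almost surely distinct under
$\Q^{(k),\bm\theta}_{T,r}$, and hence also under $\p^{(k)}_{unif,T,r}$. Let
$\cH$ be the shape made of the coloured blocks of $\bo P_0,\dots,\bo P_n$, with
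$i_{B_h}=i_h$ and $\bm\ell_{B_h}=\bm\ell_h$. For $t_1<\dots<t_n$, the event
$\Delta_T(n)$ says precisely that the tuple has shape $\cH$ and that
$\tau_{B_h}\in\dd t_h$ for each $h$. Therefore \eqref{defQ} and Proposition
\ref{count} give
\[
\E_r\big[N_T^{\fl k}e^{-\bm\theta\cdot\bo Z_T}\big]\,
\Q^{(k),\bm\theta}_{T,r}\big(\Delta_T(n)\big)
=\Big(\prod_{B\in\cH}w_B\Big)\,\dd t_1\cdots\dd t_n .
\]
Since $\sigma_A=t_h$ for every block $A$ of $\bo P_h$, this is
\eqref{product}.\qed

\begin{remark}\label{remQ}
We check that \eqref{defQ} agrees with the definition in
\cite[Section 2.1]{AHP}. There, given a tree with law $\p_r$, the $k$ marks
descend it independently. A mark passes from $u$ to a given child $u'$ with
probability $\xi_{c(u')}/(\bo L_u\cdot\bm\xi)$, for a fixed positive vector
$\bm\xi$. So the position $\bm\varsigma_T$ of the marks equals a given
$\bo v\in\cN_T^{(k)}$ with conditional probability $\rho(\bo v)>0$, the product
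of these numbers along the $k$ lines of descent. The measure
$\Q^{(k),\bm\theta}_{T,r}$ of \cite{AHP} is defined by the density
\[
\frac{e^{-\bm\theta\cdot\bo Z_T}}
{\E_r\big[N_T^{\fl k}e^{-\bm\theta\cdot\bo Z_T}\big]}
\sum_{\bo v\in\cN_T^{(k)}}
\frac{\mathbf 1_{\{\bm\varsigma_T=\bo v\}}}{\rho(\bo v)} .
\]
Multiplying by $\Psi(\bm\varsigma_T)$ and conditioning on the tree cancels
$\rho(\bo v)$ and leaves \eqref{defQ}.
\end{remark}

\section*{Appendix}

\noindent\textbf{The single-type case.} As a check, which is not needed for the
proof, we recover the known formula for $d=1$. Let $f$ be the offspring
generating function, $G_t(s):=\E[s^{N_t}]$ and $s=e^{-\phi}$. Since
$G_x\circ G_y=G_{x+y}$,
\[
K(x)=sG_x'(s),\qquad J(x,y)=G_x'(G_y(s))=\frac{G'_{x+y}(s)}{G'_y(s)} .
\]
The second line of \eqref{product} thus telescopes to
$s^kG_T'(s)\prod_{h=1}^nG'_{T-t_h}(s)^{g_h-1}$. After summing over the offspring
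numbers $\ell_h$, Theorem \ref{main} gives the density
\[
\int_0^1\frac{(1-s)^{k-1}\,G_T'(s)}{(k-1)!\,\p(N_T\ge k)}
\prod_{h=1}^n\Big(\alpha\,f^{(g_h)}\big(G_{T-t_h}(s)\big)\,
G'_{T-t_h}(s)^{g_h-1}\Big)\,\dd s
\]
for the splitting times along a prescribed sequence of partitions. For
$\alpha=1$ this is the formula of Johnston
\cite[Theorem 3.2 of the arXiv version]{Joh}.

\end{document}
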